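\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[0]{label=(\alph*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathds 1}
\newcommand{\med}{\overline\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Phase Transition from Logarithmic to Almost Linear Level Set Diameters in Random F-KPP Equations}
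\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the width of the F-KPP front in a bounded random medium $\xi$ with finite range of dependence undergoes a phase transition. It is governed by the spreading speed $v_0$ and the critical speed $v_c$ of the linearized equation. If $v_0\ge v_c$, the width is almost surely $O(\log t)$, and this order is attained in i.i.d.\ media with $\sup\xi>2\inf\xi$. If $v_0<v_c$, every level set has diameter at least of order $t\log\log t/(\log t)^3$ along a sequence of times. For i.i.d.\ media whose largest value is an isolated atom, we prove that this is the exact order and compute the constant.

For the media considered, this settles a question of \v{C}ern\'y, Drewitz and Schmitz: a logarithmic upper bound on the width holds if and only if $v_0\ge v_c$.
\end{abstract}

\tableofcontents

\section{Introduction}
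\subsection{Discussion and previous results}

We study the solution $u$ of
\begin{equation}\label{eq:KPP}\tag{F-KPP}
u_t=\tfrac12u_{xx}+\xi(x)F(u),\qquad u(0,\cdot)=\ind_{(-\infty,0]},
\end{equation}
where the medium $\xi$ takes values in an interval $[a,b]\subset(0,\infty)$. For constant $\xi$ the solution approaches a traveling wave \cite{KPP}, so it passes from $1$ to $0$ within a region of bounded size. To measure this region in a general medium, fix levels $\alpha,\beta\in(0,1)$ and put
\begin{equation}\label{def:W}
\begin{gathered}
m^{\alpha,+}(t)=\sup\{x:u(t,x)\ge\alpha\},\qquad m^{\beta,-}(t)=\inf\{x:u(t,x)\le\beta\},\\
W(t)=\big(m^{\alpha,+}(t)-m^{\beta,-}(t)\big)^+ .
\end{gathered}
\end{equation}
For $\alpha=\beta$ this is the diameter of the $\alpha$-level set. For $\alpha=\varepsilon$ and $\beta=1-\varepsilon$ it is the width of the transition front. For $\alpha>\beta$ it measures a failure of monotonicity. Our results hold for all choices of $\alpha$ and $\beta$.

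If $b<2a$, then transition fronts exist by a theorem of Zlato\v{s} \cite{Zla}, and the level sets have bounded diameter (see \cite{HN}). Nolen, Roquejoffre, Ryzhik and Zlato\v{s} \cite{NRRZ} found that a single sufficiently favorable patch rules out transition fronts. Hamel and Nadin \cite{HN} built media in which the diameter grows linearly along a sequence of times. Recently, Drewitz, Hanigk and Hartung \cite{DHH} built media realizing each power of $t$ with exponent in $(1/4,1)$, as well as a medium with $b=2a$ and unbounded diameters. In almost periodic media, slowly decaying initial data can also lead to unbounded widths \cite{LXZZ}.

The media of \cite{HN,DHH} are designed for the purpose and consist of homogeneous stretches of rapidly growing length. It is natural to ask what a typical disordered medium does. In a stationary random medium the solution spreads at a deterministic speed $v_0$, by the work of G\"artner and Freidlin \cite{GF}, \cite[Theorem 7.6.1]{Fre}, so that $W(t)=o(t)$. \v{C}ern\'y, Drewitz and Schmitz \cite{CDS} exhibited random media in which the width is at least of order $\log t$ along a sequence of times. They asked whether it is always at most $C\log t$ for large $t$ \cite[Open Question (ii)]{CDS}.

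The closest result is due to Drewitz and Schmitz \cite{DS}: the right front $m^{\alpha,+}(t)$ lags at most $C\log t$ behind the front of the linearized equation, which has bounded width by \cite{CDS}. This statement does not cover the left front. Like most finer results on the model \cite{CD,CDO,Kri}, it assumes that $v_0$ strictly exceeds a critical speed $v_c$. Media with $v_0<v_c$ exist, and understanding them is posed as an open problem in \cite{DS}. For tightness of the maximum of the associated branching process, the assumption turned out to be unnecessary \cite{CDa}. We show that for the width, the position of $v_0$ relative to $v_c$ is decisive.

We now state our assumptions. The nonlinearity $F\in C^1([0,1])$ is positive on $(0,1)$ and satisfies, for some constant $C_F$,
\[
F(0)=F(1)=0,\qquad u-C_Fu^2\le F(u)\le u .
\]
This includes $F(u)=u(1-u)$ and all nonlinearities in \cite{CDS,DHH}. The medium is a c\`adl\`ag process with law $\P$ and values in $[a,b]$, such that the following hold.
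\begin{itemize}[leftmargin=4.5em]
\item[(STAT)] The law of $\xi$ is invariant under integer shifts.
\item[(IND)] For each $j\in\Z$, the families $(\xi(x))_{x<j}$ and $(\xi(x))_{x>j+1}$ are independent.
\item[(TOP)] $\E\int_0^1\xi<b$, and there is $C_0$ such that for all $s<b$ and $L\in\N$,
\[
\P\big(\inf\nolimits_{(0,L)}\xi>s\big)\ge\Big(\tfrac12\P\big(\sup\nolimits_{(0,1)}\xi>s\big)\Big)^{C_0L}>0 .
\]
\end{itemize}
Any finite range of dependence reduces to (IND) by parabolic scaling. For the logarithmic lower bound only, we also use
\begin{itemize}[leftmargin=4.5em]
\item[(LOW)] There are $a'<b/2$ and $C$ such that $\P(\sup_{(0,L)}\xi\le a')\ge\e^{-CL}$ for all $L\in\N$.
\end{itemize}
There are two main examples. In an \emph{i.i.d.\ medium}, $\xi(x)=\xi_{\lfloor x\rfloor}$, where the $\xi_j$ are i.i.d.\ with essential infimum $a$ and essential supremum $b>a$. In a \emph{Poissonian medium}, of the kind used in \cite{CDS}, $\xi(x)=a+(b-a)\sup_i\chi(x-x_i)$. Here $(x_i)$ is a homogeneous Poisson process, and $\chi:\R\to[0,1]$ is Lipschitz, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Both examples satisfy (STAT), (IND) and (TOP). They satisfy (LOW) if and only if $b>2a$.

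Let $B$ be a Brownian motion, started at $x$ under $P_x$, and write $H_y$ for the hitting time of $y$. For $\lambda\ge b$ and $x\le x'$ define
\begin{equation}\label{def:S}
S_\lambda(x,x')=-\log E_{x'}\Big[\exp\Big\{\int_0^{H_x}(\xi(B_s)-\lambda)\dd s\Big\}\Big],\qquad \mu(\lambda)=\E[S_\lambda(0,1)].
\end{equation}
The function $\mu$ is positive and concave, with a finite right derivative at $b$ (Lemma~\ref{lem:mom}). The two speeds are
\[
v_0=\inf_{\lambda\ge b}\frac{\lambda}{\mu(\lambda)},\qquad v_c=\frac1{\mu'(b)} .
\]
By concavity,
\begin{equation}\label{def:gamma}
v_0<v_c\quad\Longleftrightarrow\quad\gamma:=\frac{\mu(b)-b\mu'(b)}{b^2}>0 .
\end{equation}
In this case $v_0=b/\mu(b)$ and $\gamma=(1/v_0-1/v_c)/b$.

\subsection{Main results}
\emph{Notation.} We abbreviate
\[
\psi(t)=\frac{t\log\log t}{(\log t)^3}.
\]
We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants, and $f\sim g$ if $f/g\to1$.

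Our first result is the phase transition.

\begin{theorem}\label{thm:main}
Assume \textup{(STAT)}, \textup{(IND)} and \textup{(TOP)}, and let $\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item If $v_0\ge v_c$, there is a deterministic $\kappa\in[0,\infty)$ such that
\[
\limsup_{t\to\infty}\frac{W(t)}{\log t}=\kappa\qquad\P\text{-a.s.}
\]
If in addition \textup{(LOW)} holds, then $\kappa>0$.
\item If $v_0<v_c$, then
\[
\limsup_{t\to\infty}\frac{W(t)}{\psi(t)}>0\qquad\P\text{-a.s.}
\]
\end{enumerate}
\end{theorem}

The rate in (b) cannot be improved in general, as the following exact law shows.

\begin{theorem}\label{thm:exact}
Let $\xi$ be an i.i.d.\ medium such that $p:=\P(\xi_0=b)>0$ and $\P(b-\delta_0<\xi_0<b)=0$ for some $\delta_0>0$. If $v_0<v_c$, then for all $\alpha,\beta\in(0,1)$,
\[
\limsup_{t\to\infty}\frac{W(t)}{\psi(t)}=\frac{\pi^2(\log p)^2}{b}\;v_0\Big(1-\frac{v_0}{v_c}\Big)\qquad\P\text{-a.s.}
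\]
\end{theorem}

Both phases occur in the simplest models. The almost linear one is that in which favorable patches are \emph{rare}.

\begin{corollary}\label{cor:pc}
Let $b>2a$. Let $\xi$ be either the i.i.d.\ medium with $\P(\xi_0=b)=p=1-\P(\xi_0=a)$, or the Poissonian medium of intensity $p$. There is a critical value $p_c$, in $(0,1)$ and $(0,\infty)$ respectively, such that $\P$-a.s.
\[
\limsup_{t\to\infty}\frac{W(t)}{\psi(t)}>0\ \text{ if }p<p_c,\qquad
\limsup_{t\to\infty}\frac{W(t)}{\log t}\in(0,\infty)\ \text{ if }p\ge p_c .
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item In all these media the growth exponent of $W$ is either $0$ or $1$, even at the critical point. The intermediate powers of \cite{DHH} never occur.
\item Together with \cite{Zla}, we obtain three regimes for i.i.d.\ media: bounded for $b<2a$, logarithmic for $b>2a$ and $v_0\ge v_c$, and almost linear for $v_0<v_c$. A simple sufficient condition for $v_0\ge v_c$ is $b\le2\E\int_0^1\xi$, see Lemma~\ref{lem:crit}.
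\item We do not identify $\kappa$, and for $b=2a$ we only obtain the upper bound $O(\log t)$. We also do not treat the mixing media of infinite range allowed in \cite{CDS}.
\end{enumerate}
\end{remark}

\subsection{Connections to the linearized equation and its spectrum}\label{sec:conn}

Let $\mathcal L=\frac12\partial_x^2+\xi$. We denote the Dirichlet eigenvalues of $\mathcal L$ on $(x,x')$ by $\Lambda_1(x,x')>\Lambda_2(x,x')>\cdots$, and put $\Lambda=\Lambda_1$. By the min-max principle,
\begin{equation}\label{eq:weyl}
\inf_{(x,x')}\xi-\frac{\pi^2j^2}{2(x'-x)^2}\le\Lambda_j(x,x')\le b-\frac{\pi^2j^2}{2(x'-x)^2}.
\end{equation}
For $\lambda\in[b,b+1]$ we have $S_\lambda(x,x')=\int_x^{x'}q_\lambda$, where $q_\lambda=-\phi'/\phi$ for a positive non-increasing solution $\phi$ of $\mathcal L\phi=\lambda\phi$. Thus
\begin{equation}\label{eq:ric}
q_\lambda'=q_\lambda^2-2(\lambda-\xi),\qquad\sqrt{2(\lambda-b)}\le q_\lambda\le M:=\sqrt{2(b+1-a)} .
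\end{equation}
By \eqref{def:S}, $q_\lambda(x)$ depends only on the medium to the right of $x$, and it decreases when the medium increases. If $\widehat q\ge q_\lambda$ solves the same Riccati equation on $(-\infty,n]$, then $(\widehat q-q_\lambda)'\ge2q_\lambda(\widehat q-q_\lambda)$ there. Hence
\begin{equation}\label{eq:contr}
0\le\widehat q(x)-q_\lambda(x)\le\widehat q(n)\,\e^{-2S_\lambda(x,n)},\qquad x\le n.
\end{equation}

These objects explain the two phases. The function $\e^{\lambda t-S_\lambda(0,x)}$ is a supersolution, so the front cannot reach $x$ much before time $S_\lambda(0,x)/\lambda$. The same bound is available for $\lambda<b$, as long as $\lambda$ exceeds the principal eigenvalue of the region explored so far. If $v_0<v_c$, the best bound comes from the smallest such $\lambda$. The arrival time is then set by the best \emph{island} (an interval with principal eigenvalue close to $b$) met so far.

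Now suppose that an island at $z$ beats all earlier ones by $h$. It is ignited by the tail of $u$ about $\gamma hz$ units of time before the front would reach the points just behind it. A hole of length $v_0\gamma hz$ opens. In the setting of Theorem~\ref{thm:exact}, record islands have length of order $\log z$, and they occasionally exceed the previous record by order $\log\log z$, cf.\ \cite{ER}. By \eqref{eq:weyl}, this gives $hz\asymp\psi(z)$.

Several of our tools are borrowed. Ignition of a favorable patch by the tail is the mechanism behind \cite{NRRZ,HN,CDS,DHH}, and waiting in rare islands at speeds below $v_c$ is familiar from Brownian motion among obstacles \cite{Szn}. The steepness of the Heaviside solution goes back to \cite{KPP} and is used in heterogeneous media in \cite{Nad,CDO}. Comparison solutions built from $\phi$ appear in \cite{Nol,Zla}. Tilted diffusions and random barriers are used in \cite{CD,DS,MM,Kri}, and we count eigenvalues by Neumann bracketing as in \cite{KM}. The main new ingredients are a Laplace transform estimate for ignition times (Proposition~\ref{prop:ign}), a barrier estimate that remains valid when $v_0=v_c$ (Proposition~\ref{prop:barrier}), and an expansion in $\lambda$ that is valid inside the spectrum (Lemma~\ref{lem:exp}).

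\subsection{Overview of the remainder of the article}

Section~\ref{sec:det} contains two estimates for a fixed medium. Section~\ref{sec:log} treats the logarithmic regime and Section~\ref{sec:lin} the almost linear one. The main results are proved in Section~\ref{sec:final}. Elementary facts on solutions and on eigenvalues are collected in the appendices.

A \emph{solution} is a mild solution of the equation in \eqref{eq:KPP} with any measurable initial condition with values in $[0,1]$. We write $u^y$ for the solution started from $\ind_{(-\infty,y]}$. We use the comparison principle and the Feynman--Kac formula freely. Comparison with the constant media $a$ and $b$, which spread at speeds $\sqrt{2a}$ and $\sqrt{2b}$ \cite{AW}, gives a constant $K$ such that
\begin{equation}\label{eq:apriori}
t/K\le m^{\alpha,-}(t)\le m^{\alpha,+}(t)\le Kt
\end{equation}
for each level $\alpha$ and all large $t$. In particular, $u(t,z)=\alpha$ with $z$ large implies $t\asymp z$. The constants $c,C$ are positive and deterministic, and may change from line to line.

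\section{Ignition of islands in a fixed medium}\label{sec:det}
\subsection{Results}

In this section $\xi$ is deterministic, and constants depend only on $a,b,F$ and $\alpha$. For $x<x'$ let $D_\lambda(x,x')=f(x')$, where $\mathcal Lf=\lambda f$, $f(x)=0$ and $f'(x)=1$. As a function of $x$, it solves the same equation and vanishes at $x'$. If $\lambda>\Lambda(y,z)$, then $D_\lambda(x,x')>0$ for $y\le x<x'\le z$. For $y\le x\le x'<z$ we then set
\[
S^z_\lambda(x,x')=\log\frac{D_\lambda(x,z)}{D_\lambda(x',z)}=\int_x^{x'}q^z_\lambda,\qquad T^z_\lambda(x,x')=\frac{S^z_\lambda(x,x')}{\lambda},
\]
where $q^z_\lambda(x)=-\partial_x\log D_\lambda(x,z)$ solves the Riccati equation in \eqref{eq:ric}. We use two classical identities:
\begin{equation}\label{eq:had}
\partial_\lambda\log D_\lambda(x,x')=\sum_j\frac1{\lambda-\Lambda_j(x,x')},\qquad
\partial_\lambda q^z_\lambda(x)=2\int_x^z\e^{-2S^z_\lambda(x,x')}\dd x' .
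\end{equation}
The first is Hadamard's factorization of the entire function $\lambda\mapsto D_\lambda$, see \cite[Chapter 2]{PT}. The second follows by differentiating the Wronskian of $D_\lambda(\cdot,z)$ and $\partial_\lambda D_\lambda(\cdot,z)$.

Let $r\ge0$. We call $(y,z,\lambda_1,\lambda_2)$ \emph{$(d,r)$-admissible} if $2\le z-y\le d$,
\[
\Lambda(y,z)<\lambda_1,\qquad\max\{a/2,\ \sup\nolimits_{(y,z)}\xi-1\}\le\lambda_1<\lambda_2\le b,\qquad h:=\lambda_2-\lambda_1\ge1/d,
\]
and
\begin{equation}\label{eq:adm}
\partial_\lambda T^z_\lambda(y,x)\le r\qquad\text{for all }\lambda\in[\lambda_1,\lambda_2]\text{ and }x\in[y,z-1].
\end{equation}
For $\ell\ge1$ we write $\mathcal E=r+\ell+h^{-1}\log d$. The first result bounds the time needed to ignite an island near $z$.

\begin{proposition}\label{prop:ign}
Let $(y,z,\lambda_1,\lambda_2)$ be $(d,r)$-admissible, and let $a/2\le\nu\le\min\{\lambda_2,\Lambda(z-\ell,z+\ell)\}$. If $U$ is a solution with $U(t_0,y)\ge1/2$ for some $t_0\ge1$, then
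\[
U(t,z)>\alpha\qquad\text{for all }t\ge t_0+\nu^{-1}S^z_{\lambda_2}(y,z-1)+C\mathcal E .
\]
\end{proposition}

The second result bounds $u$ behind the island. It assumes nothing about the medium to the left of $y$.

\begin{proposition}\label{prop:hole}
Let $(y,z,\lambda_1,\lambda_2)$ be $(d,r)$-admissible, with $y\ge0$ and $\Lambda(z-\ell,z+\ell)\ge\lambda_2$. Then there is $t>0$ such that $u(t,z)=\alpha$ and, for all $x\in[y,z-1]$,
\[
u(t,x)\le\e^{C\mathcal E}\Big(\exp\big\{\lambda_1\big(T^z_{\lambda_2}(y,z-1)-T^z_{\lambda_1}(y,x)\big)\big\}+\exp\big\{-S^z_{\lambda_2}(x,z-1)\big\}\Big).
\]
\end{proposition}

\subsection{Proof of Propositions~\ref{prop:ign} and \ref{prop:hole}}

Let $\varphi_i(x)=D_{\lambda_i}(x,z)/D_{\lambda_i}(y,z)$ for $i=1,2$. Let $G_\lambda$ be the Green operator of $\lambda-\mathcal L$ on $(y,z)$ with Dirichlet conditions. It is positive for $\lambda>\Lambda(y,z)$. Since $-1\le\lambda_i-\xi\le b$ on $(y,z)$, Sturm's comparison theorem gives
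\begin{equation}\label{eq:sturm}
\begin{aligned}
\tfrac12(z-x)\le D_{\lambda_i}(x,z)&\le C(z-x),&&x\in[z-1,z],\\
S^z_{\lambda_i}(x,z-1)&\le C(z-x),&&x\in[y,z-1].
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ign}]
Put $\theta=h/\lambda_2\in(0,1)$. For $x\le z-1$, condition \eqref{eq:adm} yields
\[
\log\big(\varphi_1(x)/\varphi_2(x)^{1-\theta}\big)=\lambda_1\big(T^z_{\lambda_2}(y,x)-T^z_{\lambda_1}(y,x)\big)\le bhr .
\]
Using \eqref{eq:sturm} on the last unit interval, we get
\begin{equation}\label{eq:phis}
\varphi_1\varphi_2^\theta\le C\e^{bhr}\varphi_2\qquad\text{on }[y,z].
\end{equation}

Let $\omega=\exp\{-C_1(r+h^{-1}\log d)\}$, where $C_1$ is large; in particular $\omega\le1/2$. Let $w$ solve $w_t=\frac12w_{xx}+\xi F(w)$ on $(y,z)$, with $w(0,\cdot)=0$, $w(t,y)=\omega$ and $w(t,z)=0$. Then $0\le w\le\min\{1,\omega\e^{\lambda_2t}\varphi_2\}$. The Laplace transforms $\widehat w_i=\int_0^\infty\e^{-\lambda_it}w(t,\cdot)\dd t$ satisfy
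\begin{equation}\label{eq:laplace}
\widehat w_i=\frac{\omega}{\lambda_i}\varphi_i-G_{\lambda_i}\Big[\xi\int_0^\infty\e^{-\lambda_it}\big(w-F(w)\big)\dd t\Big].
\end{equation}
In particular, $\widehat w_1\le\omega\varphi_1/\lambda_1$. Moreover,
\[
w-F(w)\le C_Fw^{1+\theta}\le C_F\,\omega^\theta\e^{ht}\varphi_2^\theta\,w .
\]
For $i=2$, the bracket in \eqref{eq:laplace} is therefore at most $C\omega^\theta\varphi_2^\theta\widehat w_1$. By \eqref{eq:phis}, this is at most $C\omega^{1+\theta}\e^{bhr}\varphi_2$.

Differentiating the equation $\mathcal L\varphi=\lambda\varphi$ in $\lambda$ shows that $G_{\lambda_2}\varphi_2=\varphi_2\,\partial_\lambda S^z_{\lambda_2}(y,\cdot)$. By \eqref{eq:had} and \eqref{eq:weyl},
\[
\partial_\lambda S^z_{\lambda_2}(y,z-1)\le\sum_j\frac1{\lambda_2-\Lambda_j(y,z)}\le\frac{Cd}h\le Cd^2 .
\]
We choose $C_1$ so large that $C\omega^\theta\e^{bhr}d^2\le1/(2b)$. With $\varrho=\omega\varphi_2(z-1)/4$, we arrive at
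\[
\widehat w_2(z-1)\ge2\varrho/\lambda_2 .
\]
As $w\le1$, this forces $\varrho\le1/2$, and the times after $t^*=\lambda_2^{-1}\log(1/\varrho)$ contribute at most $\varrho/\lambda_2$ to $\widehat w_2(z-1)$. Hence there is $s\le t^*$ with $w(s,z-1)\ge\e^{\lambda_2s}\varrho/\log(1/\varrho)$. Since $\nu\le\lambda_2$, and by \eqref{eq:sturm},
\[
s+\frac1\nu\log\frac1{w(s,z-1)}\le\frac1\nu\Big(\log\frac1\varrho+\log\log\frac1\varrho\Big)\le\frac1\nu S^z_{\lambda_2}(y,z-1)+C\mathcal E .
\]
By Lemma~\ref{lem:growth}(a), we have $U(t,y)\ge1/2$ for all $t\ge t_0+C$. Thus $U(t_0+C+s,z-1)\ge w(s,z-1)$, and Lemma~\ref{lem:growth}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hole}]
Let $t_1$ be the first time at which $u^y(\cdot,z)=\alpha$. Since $u^y(1,y)\ge1/2$, Proposition~\ref{prop:ign} with $\nu=\lambda_2$ gives $t_1\le T^z_{\lambda_2}(y,z-1)+C\mathcal E$. We claim that
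\begin{equation}\label{eq:back}
u^y(t,z)\le\e^{C\ell}\e^{\lambda_2(t-t_1)},\qquad0<t\le t_1 .
\end{equation}
For $t\ge1$, Lemma~\ref{lem:growth}(b) gives $t_1\le t+\lambda_2^{-1}\log(1/u^y(t,z))+C\ell$, which is the claim. For $t<1\le t_1$ we use $u^y(t,z)\le\e^bP_z(B_1\le y)\le\e^bu^y(1,z)$. If $t_1<1$, the claim is trivial.

By \eqref{eq:back} and comparison with the linearized equation on $(0,t_1]\times(y,z)$,
\[
u^y(t_1,x)\le\e^{\lambda_1t_1}\varphi_1(x)+\e^{C\ell}\frac{D_{\lambda_2}(y,x)}{D_{\lambda_2}(y,z)} .
\]
The first term has the required bound. The fraction equals $G_{\lambda_2}(x,x)/(2D_{\lambda_2}(x,z))$. Expanding in eigenfunctions, we see that
\[
G_{\lambda_2}(x,x)\le\Big(1+\frac{b+1}h\Big)G_{b+1}(x,x)\le Cd .
\]
By \eqref{eq:sturm}, $2D_{\lambda_2}(x,z)\ge\exp S^z_{\lambda_2}(x,z-1)$. This proves the asserted bound for $u^y(t_1,\cdot)$, and Lemma~\ref{lem:steep}(b) transfers it to $u$.
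\end{proof}

\section{The logarithmic regime}\label{sec:log}
\subsection{Results}

From now on, (STAT), (IND) and (TOP) are in force.

\begin{proposition}\label{prop:logUB}
If $v_0\ge v_c$, then $\P$-a.s.\ $W(t)\le C\log t$ for all large $t$.
\end{proposition}

\begin{proposition}\label{prop:logLB}
If \textup{(LOW)} holds, then $\P$-a.s.\ $\limsup_{t\to\infty}W(t)/\log t\ge c$.
\end{proposition}

For the upper bound we work at the edge $\lambda=b$ of the spectrum. This treats the cases $v_0>v_c$ and $v_0=v_c$ together. In this section we write $S=S_b$ and $q=q_b$.

\subsection{The tilted diffusion}

Under $\tP_x$, let $X$ solve $\mathrm dX_s=\mathrm dB_s-q(X_s)\dd s$ with $X_0=x$. This is the Doob transform of Brownian motion by $\phi(x)=\exp\{-\int_0^xq\}$. On paths up to time $t$, its density with respect to $P_x$ is
\begin{equation}\label{eq:doob}
\frac{\phi(B_t)}{\phi(x)}\exp\Big\{\int_0^t(\xi(B_s)-b)\dd s\Big\}.
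\end{equation}
The drift is Lipschitz with values in $[-M,0]$. For $x\ge0$ and $f\ge0$, the usual formula in terms of scale function and speed measure reads
\begin{equation}\label{eq:occ}
\tE_x\Big[\int_0^{H_0}f(X_s)\dd s\Big]=2\int_0^x\int_w^\infty\e^{-2S(w,w')}f(w')\dd w'\dd w .
\end{equation}

\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item For each $\theta>0$ there are $c,C$ such that $\E[\e^{-\theta S(x,x')}]\le C\e^{-c(x'-x)}$ for all $x\le x'$. In particular, $\mu(b)>0$.
\item We have $\E\tE_1[H_0^2]<\infty$, $\mu'(b)=\E\tE_1[H_0]$, and $-C\le\mu''\le0$ on $(b,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating \eqref{eq:ric} gives $2\int_x^{x'}(b-\xi)\le MS(x,x')+M$. The integrals of $b-\xi$ over every other unit cell are i.i.d.\ and not a.s.\ zero, which yields (a).

By (a) and \eqref{eq:occ}, $\tE_x[H_0]$ has $L^2(\P)$-norm at most $Cx$. Now $\tE_1[H_0^2]=2\tE_1[\int_0^{H_0}\tE_{X_s}[H_0]\dd s]$, so \eqref{eq:occ} and the Cauchy--Schwarz inequality give the first claim in (b). The others follow from
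\[
S_{b+h}(0,1)-S_b(0,1)=-\log\tE_1[\e^{-hH_0}].
\]
Indeed, the second derivative in $h$ is minus the variance of $H_0$ under the law reweighted by $\e^{-hH_0}$, and this variance is at most $\tE_1[H_0^2]$.
\end{proof}

\subsection{A barrier estimate}

The next estimate says that, at polynomial cost, the tilted diffusion stays in the region where the linearized solution is small. Long islands give its crossing times heavy upper tails. We therefore use only one-sided concentration inequalities.

\begin{proposition}\label{prop:barrier}
Let $v_0\ge v_c$. There is $C_2$ such that for all $x\in\Z$ and $N\ge2$, with $\P$-probability at least $1-N^{-3}$,
\[
\tP_x\big(bH_{x-k}\ge S(x-k,x)-C_2\log N\ \text{ for all }k=0,\dots,N\big)\ge N^{-C_2}.
\]
\end{proposition}
\begin{proof}
We may take $x=0$. For $j\ge1$ let $\sigma_j=H_{-j}-H_{-j+1}$ and $s_j=S(-j,-j+1)\in[0,M]$. The $\sigma_j$ are independent under $\tP_0$. For $0\le i\le I:=\lfloor\log_2N\rfloor$ and $j\in\mathcal B_i:=\{2^i,\dots,2^{i+1}-1\}$, put
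\[
f_i(s)=2^{i/2}\big(1-\e^{-2^{-i/2}s}\big),\qquad Y_j=b\,\tE_0[f_i(\sigma_j)]-s_j .
\]
We have $f_i(s)\ge s-2^{-i/2}s^2$, and $b\mu'(b)\ge\mu(b)$ by \eqref{def:gamma}. So Lemma~\ref{lem:mom} gives $\E Y_j\ge-C2^{-i/2}$. Define
\[
\Gamma_i=2^{-i/2}\max_{k\in\mathcal B_i}\Big(\sum_{j=2^i}^k(\E Y_j-Y_j)\Big)^+ .
\]

\emph{Step 1: local approximation.} For $n\ge1$, let $Y_j^{(n)}$ be defined like $Y_j$, but with the medium replaced by $a$ on $[-j+n,\infty)$. It depends only on $\xi$ in $(-j,-j+n)$. Raising the medium lowers $q$ and, by the comparison theorem for one-dimensional diffusions, makes $\sigma_j$ stochastically larger. Hence
\[
-M=:Y_j^{(0)}\le Y_j^{(1)}\le Y_j^{(2)}\le\dots\le Y_j .
\]
To estimate $Y_j-Y_j^{(n)}$, shift the cell to $(0,1)$ and mark quantities in the modified medium by $(n)$. By \eqref{eq:contr}, $0\le q^{(n)}(w)-q(w)\le M\e^{-2S(w,n)}$ for $w\le n$. Thus, for $0\le w\le w'\le n$,
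\[
\e^{-2S(w,w')}-\e^{-2S^{(n)}(w,w')}\le2\e^{-2S(w,w')}\int_w^{w'}(q^{(n)}-q)\le2Mn\,\e^{-2S(w,n)} .
\]
Since $f_i$ is increasing and $1$-Lipschitz, the monotone coupling and \eqref{eq:occ} give
\begin{align*}
Y_j-Y_j^{(n)}&\le b\big(\tE_1[H_0]-\tE_1^{(n)}[H_0]\big)+S^{(n)}(0,1)-S(0,1)\\
&\le Cn^2\e^{-2S(1,n)}+C\int_n^\infty\e^{-2S(1,w')}\dd w'.
\end{align*}
By Lemma~\ref{lem:mom}, it follows that $Y_j=-M+\sum_{n\ge1}Z_{j,n}$, where
\[
Z_{j,n}:=Y_j^{(n)}-Y_j^{(n-1)}\ge0,\qquad\|Z_{j,n}\|_{L^2(\P)}\le\varsigma_n:=C\e^{-cn}.
\]

\emph{Step 2: fluctuations of the medium.} Fix $n$ and a residue class $\rho$ modulo $n+1$. By (IND), the variables $Z_{j,n}$ with $j\equiv\rho$ are independent. Define $\Gamma_{i,n,\rho}$ like $\Gamma_i$, with $Z_{j,n}\ind_{\{j\equiv\rho\}}$ in place of $Y_j$. Because $Z_{j,n}\ge0$, we have $\E[\e^{\theta(\E Z_{j,n}-Z_{j,n})}]\le\e^{\theta^2\varsigma_n^2/2}$ for $\theta\ge0$. Doob's inequality then gives $\P(\Gamma_{i,n,\rho}>s)\le\e^{-s^2/(2\varsigma_n^2)}$, so that
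\[
\E\exp\{\Gamma_{i,n,\rho}^2/(4\varsigma_n^2)\}\le2 .
\]
The $\Gamma_{i,n,\rho}$ are independent for different $i$, and $\Gamma_i\le\sum_{n,\rho}\Gamma_{i,n,\rho}$. Let $\Sigma=\sum_n(n+1)\varsigma_n<\infty$. Jensen's inequality with the weights $\varsigma_n/\Sigma$ yields
\[
\E\exp\Big\{\sum_{i\le I}\frac{\Gamma_i^2}{4\Sigma^2}\Big\}\le\sum_{n,\rho}\frac{\varsigma_n}{\Sigma}\,\E\exp\Big\{\sum_{i\le I}\frac{\Gamma_{i,n,\rho}^2}{4\varsigma_n^2}\Big\}\le2^{I+1}\le2N .
\]
So, with probability at least $1-N^{-3}$,
\begin{equation}\label{eq:Gam}
\sum_{i\le I}\Gamma_i^2\le C\log N .
\end{equation}
We fix a medium with this property.

\emph{Step 3: slowing down.} Since the drift is bounded, $\tP_0(\sigma_j\le1)$ and $\tP_0(\sigma_j\ge2)$ are at least some $c_1>0$. Given numbers $h_i\in[0,c_1]$, let $Q$ be the law under which the $\sigma_j$ are independent and, for $j\in\mathcal B_i$, have the density
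\[
1+h_i\Big(\frac{\ind_{\{\sigma_j\ge2\}}}{\tP_0(\sigma_j\ge2)}-\frac{\ind_{\{\sigma_j\le1\}}}{\tP_0(\sigma_j\le1)}\Big)
\]
with respect to their original law. Then
\begin{equation}\label{eq:Q}
E_Q[f_i(\sigma_j)]\ge\tE_0[f_i(\sigma_j)]+\e^{-2}h_i,\qquad\tE_0\big[(\mathrm dQ/\mathrm d\tP_0)^2\big]\le\exp\Big\{\frac2{c_1}\sum_i2^ih_i^2\Big\}.
\end{equation}
The definition of $f_i$ gives $E_Q[\exp\{-2^{-i/2}(\sigma_j-E_Q[f_i(\sigma_j)])\}]\le1$. By the maximal inequality for non-negative supermartingales, the event
\[
\sum_{j=2^i}^k\big(\sigma_j-E_Q[f_i(\sigma_j)]\big)\ge-2^{i/2}\qquad\text{for all }k\in\mathcal B_i
\]
has $Q$-probability at least $1-1/\e\ge1/2$. Let $\mathcal A$ be the intersection of these independent events over $i\le I$. Then $Q(\mathcal A)\ge1/(2N)$. On $\mathcal A$, for all $i\le I$ and $k\in\mathcal B_i$,
\begin{equation}\label{eq:block}
\sum_{j=2^i}^k(b\sigma_j-s_j)\ge b\e^{-2}h_i(k-2^i+1)-(\Gamma_i+C)2^{i/2}.
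\end{equation}

Let $i_0$ be minimal with $2^{i_0}\ge C''\log N$. Put $h_i=C'(\Gamma_{i+1}+1)2^{-i/2}$ for $i_0\le i<I$, and $h_i=0$ otherwise. For large $C'$, the gain $b\e^{-2}h_i2^i$ over block $i$ exceeds the loss $(\Gamma_{i+1}+C)2^{(i+1)/2}$ in block $i+1$. Given $C'$, the bound \eqref{eq:Gam} ensures $h_i\le c_1$ if $C''$ is large. We use \eqref{eq:block} for $i\ge i_0$, and $b\sigma_j-s_j\ge-M$ for $j<2^{i_0}$. On $\mathcal A$ we obtain, for all $k\le N$,
\[
\sum_{j=1}^k(b\sigma_j-s_j)\ge-M2^{i_0}-\big(\max_{i\le I}\Gamma_i+C\big)2^{i_0/2}\ge-C\log N .
\]
Finally, $\sum_i2^ih_i^2\le C\log N$ by \eqref{eq:Gam}. The Cauchy--Schwarz inequality and \eqref{eq:Q} give
\[
\tP_0(\mathcal A)\ge\frac{Q(\mathcal A)^2}{\tE_0[(\mathrm dQ/\mathrm d\tP_0)^2]}\ge N^{-C}.\qedhere
\]
\end{proof}

\subsection{Proof of Propositions~\ref{prop:logUB} and \ref{prop:logLB}}

\begin{proof}[Proof of Proposition~\ref{prop:logUB}]
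By the Borel--Cantelli lemma, a.s.\ for all large $N$ the estimate of Proposition~\ref{prop:barrier} holds for all integers $x\in[0,N]$. By Lemma~\ref{lem:mom}(a), we may also assume that
\begin{equation}\label{eq:Slin}
S(x,x')\ge c(x'-x)\qquad\text{for all integers }x,x'\in[-N,2N]\text{ with }x'-x\ge C\log N .
\end{equation}
Let $t$ be large, $N=\lceil t^2\rceil$, $x=m^{\beta,-}(t)$ and $x_0=\lceil x\rceil$. By \eqref{eq:apriori}, $x_0\in[0,N]$. Normalize $\phi$ so that $\phi(x_0)=1$. For $\rho>0$, let $U_\rho$ be the solution started from $\min\{1,\rho\phi\}$. Then $U_\rho(s,\cdot)\le\rho\e^{bs}\phi$ for all $s$.

The map $\rho\mapsto U_\rho(t,x)$ is continuous and non-decreasing, with limits $0$ and $1$. Choose $\rho$ such that $U_\rho(t,x)=\beta=u(t,x)$. By Lemma~\ref{lem:steep}(a),
\begin{equation}\label{eq:tail}
u(t,x')\le\rho\e^{bt}\e^{-S(x_0,x')},\qquad x'\ge x_0 .
\end{equation}
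We claim that $\rho\e^{bt}\le t^C$. Given this, \eqref{eq:tail}, \eqref{eq:Slin} and the monotonicity of $S(x_0,\cdot)$ imply $u(t,x')<\alpha$ for all $x'\ge x_0+C\log t$, which is the assertion.

To prove the claim, let $t_0=t-C_3\log t$ and $\rho_0=\e^{-bt_0}N^{-C_2-1}$. Consider the event in Proposition~\ref{prop:barrier} for the starting point $x_0$. On it, \eqref{eq:Slin} gives $H_{x_0-N}>t$. So for each $s\le t_0$ there is $k<N$ with $H_{x_0-k}\le s<H_{x_0-k-1}$, and then
\[
\phi(X_s)\le\e^{M+S(x_0-k,x_0)}\le\e^MN^{C_2}\e^{bs}.
\]
Thus $\rho_0\e^{b(t_0-s)}\phi(X_s)\le\e^M/N$ for all $s\le t_0$ on this event. We now use the Feynman--Kac formula, the change of measure \eqref{eq:doob}, and the bound $F(v)/v\ge1-C_Fv$. They give
\begin{align*}
U_{\rho_0}(t_0,x_0)&\ge\e^{bt_0}\,\tE_{x_0}\Big[\frac{\min\{1,\rho_0\phi(X_{t_0})\}}{\phi(X_{t_0})}\exp\Big\{-bC_F\int_0^{t_0}\rho_0\e^{b(t_0-s)}\phi(X_s)\dd s\Big\}\Big]\\
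&\ge\e^{-1}N^{-2C_2-1}.
\end{align*}
Apply Lemma~\ref{lem:growth}(b) with $\nu=a/2$ and a fixed large $\ell$, which \eqref{eq:weyl} permits. It shows that $U_{\rho_0}(t,x)>\beta$ if $C_3$ is large. Hence $\rho<\rho_0$, and $\rho\e^{bt}\le t^{bC_3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logLB}]
Fix $2a'<\lambda_1<\lambda_2<b$. By (TOP) and \eqref{eq:weyl}, there is $\ell\in\N$ with $\P(\Lambda(1,\ell)\ge\lambda_2)>0$. Let $L=\lfloor c'\log n\rfloor$. For $z\in\Z$, consider the event that $\xi\le a'$ on $(z-L,z)$ and $\Lambda(z+1,z+\ell)\ge\lambda_2$. By (LOW) and (IND), its probability is at least $n^{-1/2}$ if $c'$ is small and $n$ is large. There are at least $n/(3L)$ independent events of this kind with $z\in[n,2n]$. So a.s., for all large $n$, one of them occurs.

Take such a $z$ and put $y=z-L$. For $\lambda\in[\lambda_1,\lambda_2]$, Sturm comparison gives $q^z_\lambda\ge k_\lambda:=\sqrt{2(\lambda-a')}$ on $(y,z)$. Then $\partial_\lambda q^z_\lambda\le1/k_\lambda$ by \eqref{eq:had}. Consequently,
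\[
\lambda^2\partial_\lambda T^z_\lambda(y,x)\le(x-y)\Big(\frac\lambda{k_\lambda}-k_\lambda\Big)=-(x-y)\frac{\lambda-2a'}{k_\lambda}.
\]
So $(y,z,\lambda_1,\lambda_2)$ is $(L,0)$-admissible, and $\mathcal E=O(\log L)$. Using \eqref{eq:sturm}, we obtain
\[
T^z_{\lambda_2}(y,z-1)-T^z_{\lambda_1}(y,x)\le-cL+C(z-x),\qquad S^z_{\lambda_2}(x,z-1)\ge c(z-1-x).
\]
Let $x=z-c''L$ with $c''$ small. Proposition~\ref{prop:hole} provides a time $t\asymp n$ with $u(t,z)=\alpha$ and $u(t,x)\le\e^{-cL}<\beta$. Thus $W(t)\ge c''L$.
\end{proof}

\section{The almost linear regime}\label{sec:lin}
\subsection{Results}

In Sections 4.1--4.4 we assume $v_0<v_c$, so that $\gamma>0$. For $d\in\N$, let $\med_d$ be the smallest median of $\Lambda(0,d)$. It is non-decreasing in $d$. The first result turns increments of $\med_d$ into wide fronts.

\begin{proposition}\label{prop:linLB}
Let $\theta>0$. Let $d_1<d_2<\cdots$ be powers of two and let $d_k'\ge d_k$ be integers, such that
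\begin{equation}\label{eq:seq}
\sum_k\frac{d_k}{d_k'}=\infty\qquad\text{and}\qquad\med_{d_k'}-\med_{d_k}\ge\theta\,\frac{\psi(d_k)}{d_k}\quad\text{for all large }k .
\end{equation}
Then for each $\eta\in(0,1/10)$, $\P$-a.s., there are $t_n,z_n\to\infty$ with
\[
u(t_n,z_n)=\alpha\qquad\text{and}\qquad W(t_n)\ge(1-6\eta)\,\theta\gamma v_0\,\psi(z_n).
\]
\end{proposition}

\begin{proposition}\label{prop:linUB}
In the setting of Theorem~\ref{thm:exact}, $\P$-a.s.,
\[
\limsup_{t\to\infty}\frac{W(t)}{\psi(t)}\le\pi^2(\log p)^2\gamma v_0^2\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{m^{\beta,-}(t)}t\ge v_0 .
\]
\end{proposition}

\subsection{An expansion inside the spectrum}

Fix $\delta_1\in(0,1)$ with $\P(\int_0^1(b-\xi)\ge2\delta_1)>0$. We call a cell $(j,j+1)$ \emph{low} if $\int_j^{j+1}(b-\xi)\ge2\delta_1$. An \emph{$L$-box} is an interval $(iL,(i+1)L)$ with $i\in\Z$ and $L\in\N$. By (IND), an $L$-box contains no low cell with probability at most $C\e^{-cL}$. Put
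\[
\lambda_d^*=\min\{\med_d,\ b-1/\log d\},\qquad s_d=\lambda^*_d+1/\log d .
\]

\begin{lemma}\label{lem:med}
We have $\med_d\to b$. Moreover, for all large $d$,
\[
b-\med_d\ge c(\log d)^{-2}\qquad\text{and}\qquad\P\big(\sup\nolimits_{(0,1)}\xi>s_d\big)\le2\e^{-c\sqrt{\log d}}.
\]
\end{lemma}
\begin{proof}
By (TOP), (IND) and \eqref{eq:weyl}, $\Lambda(0,d)\to b$ a.s. Next, let $L=\lceil C\log d\rceil$ with $C$ large. With probability greater than $1/2$, all $L$-boxes meeting $(0,d)$ contain a low cell. Lemma~\ref{lem:eig}(a) with $s=b$ then gives $\Lambda(0,d)\le b-c_2L^{-2}$.

The last claim is trivial if $s_d=b$. Otherwise $s_d=\med_d+1/\log d<b$. Let $L=\lceil3\sqrt{\log d}\rceil$. If $\xi>s_d$ on a subinterval of $(0,d)$ of length $L$, then $\Lambda(0,d)>\med_d$ by \eqref{eq:weyl}. This has probability at most $1/2$, while there are $\lfloor d/(L+1)\rfloor$ independent attempts. Hence $\P(\inf_{(0,L)}\xi>s_d)\le CL/d$, and (TOP) yields the claim.
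\end{proof}

\begin{lemma}\label{lem:exp}
$\P$-a.s., the following holds for all large $d\in\N$. If $0\le x\le x'\le z-1\le d-1$ and
\begin{equation}\label{eq:range}
\max\{\lambda_d^*,\ \Lambda(x,z)+(\log d)^{-4}\}\le\lambda\le b-(\log d)^{-3},
\end{equation}
then, with deterministic implied constants,
\begin{align}
T^z_\lambda(x,x')&=(x'-x)\big(1/v_0+\gamma(b-\lambda)+O((b-\lambda)^2)\big)+O(d^{3/4}),\label{eq:T}\\
\partial_\lambda T^z_\lambda(x,x')&=-(x'-x)\big(\gamma+O(b-\lambda)\big)+O(d^{3/4}).\label{eq:dT}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: counting eigenvalues.} Let $L\le L_d:=\lfloor(\frac12c_2\log d)^{1/2}\rfloor$, with $c_2\le1$ from Lemma~\ref{lem:eig}(a). Call an $L$-box \emph{good} if it contains a low cell and $\xi\le s_d$ on it, and \emph{bad} otherwise. By Lemma~\ref{lem:med}, a box is bad with probability at most $C\e^{-cL}$. All Neumann eigenvalues of a good box are at most
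\[
s_d-c_2L^{-2}\le\lambda_d^*-\tfrac12c_2L^{-2}.
\]
A bad box has at most $CL$ Neumann eigenvalues above this level.

We apply Hoeffding's inequality to the even and the odd boxes separately, and then the Borel--Cantelli lemma. A.s., for all large $d$ and all $L\le L_d$, every interval $(x,x')\subset(0,d)$ meets at most $C\e^{-cL}(x'-x)/L+d^{2/3}$ bad $L$-boxes. Neumann bracketing gives
\begin{equation}\label{eq:count}
\#\{j:\Lambda_j(x,x')>\lambda_d^*-\tfrac12c_2L^{-2}\}\le C\e^{-cL}(x'-x)+CLd^{2/3}.
\end{equation}

\emph{Step 2: the second derivative.} Let $\lambda$ satisfy the lower bound in \eqref{eq:range}. We estimate $\sum_j(\lambda-\Lambda_j(x,x'))^{-2}$ in three parts.
\begin{itemize}
\item By \eqref{eq:weyl}, the eigenvalues not exceeding $\lambda_d^*-c_2/2$ contribute at most $C(x'-x+1)$.
\item An eigenvalue counted in \eqref{eq:count} for some $L<L_d$, but not for $L+1$, contributes at most $CL^4$.
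\item An eigenvalue counted for $L_d$ contributes at most $(\log d)^8$.
\end{itemize}
Since $\sum_LL^4\e^{-cL}<\infty$ and $\e^{-cL_d}(\log d)^8\to0$, the sum is at most $C(x'-x)+d^{3/4}$.

A Dirichlet condition at $x'$ restricts the form domain on $(x,z)$ to a subspace of codimension one. So the eigenvalues of $(x,x')$ and $(x',z)$, taken together, interlace with those of $(x,z)$. By \eqref{eq:had},
\begin{equation}\label{eq:second}
\begin{split}
0\le-\partial_\lambda^2S^z_\lambda(x,x')&=\sum_j(\lambda-\Lambda_j(x,z))^{-2}-\sum_j(\lambda-\Lambda_j(x',z))^{-2}\\
&\le\sum_j(\lambda-\Lambda_j(x,x'))^{-2}+(\log d)^8\le C(x'-x)+2d^{3/4}.
\end{split}
\end{equation}

\emph{Step 3: two values above the spectrum.} Let $\delta=(\log d)^{-3}$ and $\lambda\in\{b+\delta,b+2\delta\}$, so that $q_\lambda\ge\sqrt{2\delta}$. We have $q^z_\lambda\ge q_\lambda$ on $(-\infty,z)$ and $q^z_\lambda(z-1)\le C$. Thus \eqref{eq:contr} gives
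\[
0\le S^z_\lambda(x,x')-S_\lambda(x,x')\le C\delta^{-1/2}.
\]
Let $n=\lceil(\log d)^3\rceil$. Again by \eqref{eq:contr}, replacing the medium by $a$ on $[j+n,\infty)$ changes $S_\lambda(j,j+1)$ by at most $M\e^{-(\log d)^{3/2}}$. The modified variables are bounded, and independent within each residue class modulo $n+1$. By Hoeffding's inequality and the Borel--Cantelli lemma, a.s.\ for all large $d$ and all $x,x',z$ as in the statement,
\begin{equation}\label{eq:conc}
S^z_\lambda(x,x')=(x'-x)\mu(\lambda)+O(d^{2/3}),\qquad\lambda\in\{b+\delta,b+2\delta\}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:conc}, Lemma~\ref{lem:mom}(b) and the mean value theorem, $\partial_\lambda S^z_\lambda(x,x')$ equals $(x'-x)(\mu'(b)+O(\delta))+O(d^{3/4})$ at some point of $[b+\delta,b+2\delta]$. Now let $\lambda$ satisfy \eqref{eq:range}, so that $\delta\le b-\lambda$. Integrating \eqref{eq:second} once and twice gives
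\begin{align*}
\partial_\lambda S^z_\lambda(x,x')&=(x'-x)\big(\mu'(b)+O(b-\lambda)\big)+O(d^{3/4}),\\
S^z_\lambda(x,x')&=(x'-x)\big(\mu(b)-(b-\lambda)\mu'(b)+O((b-\lambda)^2)\big)+O(d^{3/4}).
\end{align*}
In view of \eqref{def:gamma}, these imply \eqref{eq:T} and \eqref{eq:dT}.
\end{proof}

\subsection{Lower bound for the width}

\begin{proof}[Proof of Proposition~\ref{prop:linLB}]
We pass to an arithmetic progression of indices along which the series in \eqref{eq:seq} still diverges. In this way we may assume $d_{k-1}\le\eta d_k$. For large $k$, write $d=d_k$, $d'=d_k'$, $y=2d_{k-1}$ and $\ell=\lceil(\log d)^2\rceil$, and put
\[
\lambda_1=\med_d+(\log d)^{-4},\qquad\lambda_2=\med_d+\theta\psi(d)/d-2(\log d)^{-4}.
\]
Then $h=\lambda_2-\lambda_1\sim\theta\psi(d)/d$. By Lemma~\ref{lem:med}, $\lambda_2\le b-(\log d)^{-3}$ and $\lambda_1\to b$.

For $z\in3\ell\Z\cap[d/2,d]$, consider the event
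\[
\mathcal A_z=\{\Lambda(y,z)\le\med_d\}\cap\{\Lambda(z+1,z+1+2\ell)\ge\lambda_2\}.
\]
Its two parts are independent, and the first has probability at least $1/2$. To bound the second, note that $\Lambda(0,d')\ge\med_{d'}\ge\lambda_2+2\ell^{-2}$ with probability at least $1/2$. By Lemma~\ref{lem:eig}(b) and a union bound over at most $d'/\ell+2$ intervals, $\P(\Lambda(0,2\ell)\ge\lambda_2)\ge\ell/(6d')$.

The events $\mathcal A_z$ are disjoint, because $(z+1,z+1+2\ell)\subset(y,z')$ for $z'\ge z+3\ell$ and $\lambda_2>\med_d$. Their union therefore has probability at least $cd/d'$. It depends only on $\xi$ in $(2d_{k-1},2d_k-1)$, so these unions are independent for different $k$. By \eqref{eq:seq} and the Borel--Cantelli lemma, a.s.\ infinitely many of them occur.

Suppose that $\mathcal A_z$ occurs and $k$ is large. Lemma~\ref{lem:exp} applies to all $\lambda\in[\lambda_1,\lambda_2]$ and all $y\le x\le x'\le z-1$. By \eqref{eq:dT}, the quadruple $(y,z,\lambda_1,\lambda_2)$ is $(d,Cd^{3/4})$-admissible. We may thus use Proposition~\ref{prop:hole}, with $3\ell$ in place of $\ell$ and with $\mathcal E=O(d^{3/4})$. Define $x$ by
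\[
z-x=(1-\eta)\,v_0\gamma h\,(z-y).
\]
Then \eqref{eq:T} gives $S^z_{\lambda_2}(x,z-1)\ge c\psi(d)$. Together with \eqref{eq:dT}, it also gives
\begin{align*}
T^z_{\lambda_2}(y,z-1)-T^z_{\lambda_1}(y,x)&=\int_{\lambda_1}^{\lambda_2}\partial_\lambda T^z_\lambda(y,z-1)\dd\lambda+T^z_{\lambda_1}(x,z-1)\\
&=-(\gamma+o(1))h(z-y)+(1/v_0+o(1))(z-x)+O(d^{3/4})\\
&\le-c\eta\psi(d).
\end{align*}
So there is a time $t\asymp z$ with $u(t,z)=\alpha$ and $u(t,x)<\beta$, whence $W(t)\ge z-x$. Finally, $y\le4\eta z$ and $hz\sim\theta\psi(z)$.
\end{proof}

\subsection{Upper bound for the width}

Here we work in the setting of Theorem~\ref{thm:exact}. A \emph{run of length $L$} is an interval $(z,z+L)$, with $z\in\Z$, on which $\xi=b$. Its principal eigenvalue is
\[
\nu_L:=b-\frac{\pi^2}{2L^2}.
\]
We write $\lg=\log_{1/p}$. For integers $n\ge4L$,
\begin{equation}\label{eq:runs}
1-\e^{-cnp^L}\le\P\big((0,n)\text{ contains a run of length }L\big)\le np^L .
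\end{equation}
The upper bound is a union bound. For the lower bound, split $(0,n)$ into blocks of $2L$ cells. In each block, consider for $i\le L$ the event that $\xi<b$ on the $i$-th cell and the next $L$ cells form a run. These $L$ events are disjoint, and each has probability $(1-p)p^L$.

\begin{proof}[Proof of Proposition~\ref{prop:linUB}]
Fix $\eta\in(0,1/4)$. For $d=2^k$ put
\[
L_+=\lceil\lg d+(1+\eta)\lg\log d\rceil,\quad L_-=\lfloor\lg d-\eta\lg\log d\rfloor,\quad L_*=\lfloor\lg d-5\lg\log d\rfloor .
\]
By \eqref{eq:runs}, Markov's inequality and the Borel--Cantelli lemma, the following hold a.s.\ for all large $k$:
\begin{enumerate}[(i)]
\item $(0,d)$ contains no run of length $L_+$;
\item every subinterval of $(0,d)$ of length $\eta d$ contains a run of length $L_-$;
\item every subinterval of $(0,d)$ of length $d/(\log d)^4$ contains a run of length $L_*$;
\item $(0,d)$ contains at most $d^{1/10}$ runs of length $L_*$.
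\end{enumerate}
For $L\sim\lg d$ we have $b-\nu_L\asymp(\log d)^{-2}$ and $\nu_{L+1}-\nu_L\asymp(\log d)^{-3}$. Hence $\lambda_d^*\le\nu_L\le b-(\log d)^{-3}$, and all values of $\lambda$ used below satisfy \eqref{eq:range}. We abbreviate
\[
g_L=1/v_0+\gamma(b-\nu_L).
\]
Given a large $t$, let $d$ be the power of two with $K't\le d<2K't$. Here $K'\ge2K$ is a constant with $K'^2\ge4b+2$. By \eqref{eq:apriori}, both fronts lie in $[0,d/2]$ at time $t$.

\emph{The right front.} Let $\lambda=\nu_{L_++L_0+1}$, with $L_0$ from Lemma~\ref{lem:eig}(c). By (i), $\Lambda(0,d)\le\nu_{L_++L_0}$. For $s\le t$ we have $u(s,d)\le\e^{bt-d^2/(2t)}$. Comparison with the linearized equation on $(0,t]\times(0,d)$ therefore gives
\[
u(t,x)\le\e^{\lambda t-S^d_\lambda(0,x)}+\e^{2bt-d^2/(2t)}\le\e^{\lambda t-S^d_\lambda(0,x)}+\e^{-t}.
\]
At $x=m^{\alpha,+}(t)$ this yields $T^d_\lambda(0,x)\le t+C$. By \eqref{eq:T},
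\begin{equation}\label{eq:right}
g_{L_+}\,m^{\alpha,+}(t)\le t+o(\psi(t)).
\end{equation}

\emph{The left front.} We ignite a chain of runs. Let $L\in\{L_-,L_*\}$ and let $y\ge0$ be an integer. Let $z$ be the smallest integer with $z\ge y+2$ such that $(z,z+L)$ is a run, and suppose that $z\le d/2$. Then $(y,z)$ contains no run of length $L+2$, so $\Lambda(y,z)\le\nu_{L+L_0+1}$.

By \eqref{eq:dT}, the quadruple $(y,z,\nu_{L+L_0+2},\nu_{L+L_0+3})$ is $(d,Cd^{3/4})$-admissible. We apply Proposition~\ref{prop:ign} at level $1/2$, with $\nu=\nu_L$ and $\ell=L$, and use \eqref{eq:T}. This shows that if $u(t_0,y)\ge1/2$ for some $t_0\ge1$, then $u(t_0+\tau,z)\ge1/2$, where
\begin{equation}\label{eq:step}
\tau=(z-y)\big(g_L+C(\log d)^{-3}\big)+Cd^{3/4}.
\end{equation}

Let $x=m^{\beta,-}(t)$, and start from $u(1,0)\ge1/2$. We first make steps with $L=L_-$, as long as they do not pass $x$. By (ii), we then are within $\eta d+2$ of $x$. Next we make steps with $L=L_*$ in the same way. By (iii), we then are within $d/(\log d)^4+2$ of $x$. We cover the remaining distance by Lemma~\ref{lem:growth}(a).

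By (iv), there are at most $d^{1/10}$ steps in total. Moreover, $g_{L_*}-g_{L_-}\le C\psi(d)/d$, with $C$ independent of $\eta$. Summing \eqref{eq:step}, we find that $u(s,x)>\beta$ for all $s\ge g_{L_-}x+C\eta\psi(t)$. Since $u(t,x)=\beta$,
\begin{equation}\label{eq:left}
g_{L_-}\,m^{\beta,-}(t)\ge t-C\eta\psi(t).
\end{equation}

As $g_{L_\pm}\to1/v_0$, this proves the second assertion. Furthermore,
\[
\frac t{g_{L_+}}-\frac t{g_{L_-}}\sim tv_0^2\gamma(\nu_{L_+}-\nu_{L_-})\sim tv_0^2\gamma\,\frac{\pi^2(L_+-L_-)}{(\lg d)^3}\sim(1+2\eta)\,\pi^2(\log p)^2\gamma v_0^2\,\psi(t).
\]
The first assertion follows from \eqref{eq:right} and \eqref{eq:left} as $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Theorem~\ref{thm:exact} and Corollary~\ref{cor:pc}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Proof of (a).} By Propositions~\ref{prop:logUB} and \ref{prop:logLB}, it remains to show that $\kappa(\xi):=\limsup W(t)/\log t$ is a.s.\ constant. Suppose that $u^1$ has width $w>0$ at a large time $t_1$. Apply Lemma~\ref{lem:steep}(b), with $z$ the right front of $u^1$ at that time. It shows that $W(t)\ge w$ for some $t\asymp t_1$. Hence $\kappa(\xi)\ge\kappa(\xi(\cdot+1))$. The two sides have the same law, so they agree a.s. The claim follows because the shift is ergodic by (IND).

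\emph{Proof of (b).} By Proposition~\ref{prop:linLB} and \eqref{eq:apriori}, it suffices to find sequences satisfying \eqref{eq:seq} for some $\theta>0$. Let $\Delta_k=b-\med_{2^k}$. By Lemma~\ref{lem:med}, $\Delta_k\downarrow0$ and $\Delta_k\ge2c_3k^{-2}$ for some $c_3>0$ and all large $k$. Consequently,
\[
\Delta_n-\Delta_{2n}\ge c_3n^{-2}
\]
for infinitely many powers of two $n$. Indeed, otherwise summation would give $\Delta_n\le\frac43c_3n^{-2}$ for large such $n$.

Fix a large $n$ with this property. Let $j=\lfloor\frac12\log_2n\rfloor$ and $\epsilon=c_3j/(4n^3)$. Note that $\epsilon\ge c\psi(2^k)/2^k$ for $k\in[n,2n]$. There are two cases.

If $\Delta_k-\Delta_{k+1}\ge\epsilon$ for some $k\in[n,2n)$, we select the pair $(2^k,2^{k+1})$.

Otherwise, split $[n,2n]$ into at most $2n/j$ intervals $[k,k']$ with integer endpoints and length at most $j$. Those with $\Delta_k-\Delta_{k'}<\epsilon$ account for a total decrease of at most $c_3/(2n^2)$. Each of the others accounts for at most $j\epsilon$, so there are at least $2n/j^2$ of them. For each of these we select the pair $(2^k,2^{k'})$.

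In the first case the selected pair contributes $1/2$ to the series in \eqref{eq:seq}. In the second case the selected pairs contribute at least $2nj^{-2}2^{-j}\ge1/2$. Since there are infinitely many such $n$, the series diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $\gamma v_0^2=v_0(1-v_0/v_c)/b$, so the upper bound is Proposition~\ref{prop:linUB}.

By \eqref{eq:runs} and Lemma~\ref{lem:eig}(c), $\nu_{\lg d-C}\le\med_d\le\nu_{\lg d+C}$ for large $d$. For $d_k=2^k$ and $d_k'=k2^k$, this gives
\[
\med_{d_k'}-\med_{d_k}\sim\frac{\pi^2\lg k}{(\lg d_k)^3}\sim\pi^2(\log p)^2\,\frac{\psi(d_k)}{d_k}.
\]
Since $\sum1/k=\infty$, Proposition~\ref{prop:linLB} applies with every $\theta<\pi^2(\log p)^2$. By Proposition~\ref{prop:linUB} at level $\alpha$, the points that it provides satisfy $z_n\ge m^{\alpha,-}(t_n)\ge(v_0-o(1))t_n$. Hence $\psi(z_n)\ge(v_0-o(1))\psi(t_n)$. The lower bound follows as $\eta\downarrow0$ and $\theta\uparrow\pi^2(\log p)^2$.
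\end{proof}

\begin{lemma}\label{lem:crit}
If $b\le2\E\int_0^1\xi$, then $v_0\ge v_c$.
\end{lemma}
\begin{proof}
By \eqref{eq:ric} and (STAT), $\mu(b)^2\le\E\int_0^1q_b^2=2\E\int_0^1(b-\xi)\le b$. Next, $\int_0^1\E[S_b(w,w+s)]\dd w=s\mu(b)$. So \eqref{eq:occ} and Jensen's inequality give
\[
\mu'(b)\ge2\int_0^\infty\e^{-2s\mu(b)}\dd s=\frac1{\mu(b)}.
\]
Thus $b\mu'(b)\ge\mu(b)$, and the claim follows from \eqref{def:gamma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pc}]
Couple the media in the standard way, so that they increase with $p$. Then $q_b$ decreases with $p$. So $\mu(b)$ decreases and, by \eqref{eq:occ}, $\mu'(b)$ increases. Hence $\gamma$ is non-increasing in $p$.

As $p'\to p$, a.s.\ the two media eventually agree on any given bounded interval. By \eqref{eq:contr}, the functions $q_b$ then converge locally uniformly. Dominated convergence shows that $\gamma$ is continuous in $p$, including at $p=0$. A dominating function is provided by Lemma~\ref{lem:mom}, applied to a fixed larger parameter.

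At $p=0$ we have $q_b\equiv\sqrt{2(b-a)}$, so that $b^2\gamma=(b-2a)/\sqrt{2(b-a)}>0$. By Lemma~\ref{lem:crit}, $\gamma\le0$ when $p$ is close to $1$ in the i.i.d.\ case, and when $p$ is large in the Poissonian case. Thus $\gamma>0$ exactly on an interval $[0,p_c)$, with $p_c$ as stated. Since (LOW) holds, the result follows from Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Growth and steepness of solutions}

Both lemmas in this appendix hold for every medium with values in $[a,b]$. They are variants of known facts, and we include the short proofs.

\begin{lemma}\label{lem:growth}
Let $U$ be a solution, $t\ge1$, and $\alpha,\alpha'\in(0,1)$. There is a constant $C$, depending only on $a,b,F,\alpha,\alpha'$, such that the following hold.
\begin{enumerate}
\item If $U(t,x)\ge\alpha'$, then $U(t',x')>\alpha$ whenever $t'\ge t+C(1+|x-x'|)$.
\item Let $\ell\ge1$, $a/2\le\nu\le\Lambda(z-\ell,z+\ell)$ and $x,x'\in[z-\ell,z+\ell]$. Then $U(t',x')>\alpha$ whenever $t'\ge t+\nu^{-1}\log(1/U(t,x))+C\ell$.
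\end{enumerate}
\end{lemma}
\begin{proof}
We have $U(t,x)\le\e^bE_x[U(t-1,B_1)]$ and $U(t+s,x')\ge E_{x'}[U(t-1,B_{1+s})]$. Comparing the two Gaussian densities gives
\begin{equation}\label{eq:harnack}
U(t+s,x')\ge\e^{-b}(1+s)^{-1/2}\e^{-(x-x')^2/(2s)}\,U(t,x),\qquad s>0.
\end{equation}
In case (a), it follows that $U(t+1,\cdot)\ge c$ on $[x-1,x+1]$. In the constant medium $a$, the solution started from $c\ind_{[-1,1]}$ tends to $1$ uniformly on $\{|x|\le\sqrt a\,t\}$ by \cite{AW}. This proves (a).

In case (b), \eqref{eq:harnack} gives $U(t+\ell,\cdot)\ge g(0):=\e^{-C\ell}U(t,x)$ on $J=(z-\ell,z+\ell)$. Let $f$ be the principal eigenfunction on $J$, normalized by $\max f=1$. Let $g$ solve $g'=\nu g-bC_Fg^2$. Since $C_F\ge1$ and $\nu\le b$, we have $g\le1$. So $g(s)f$ is a subsolution on $J$, and $U(t+\ell+s,\cdot)\ge g(s)f$. At $s=\nu^{-1}\log(1/g(0))$ we have $1/g(s)\le1+2bC_F/a$. Now apply (a).
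\end{proof}

\begin{lemma}\label{lem:steep}
\begin{enumerate}
\item Let $U$ be a solution, $t>0$ and $u^y(t,z)=U(t,z)$. Then $u^y(t,\cdot)\ge U(t,\cdot)$ on $(-\infty,z]$, and $u^y(t,\cdot)\le U(t,\cdot)$ on $[z,\infty)$.
\item Let $y\ge0$, $t_1>0$ and $u^y(t_1,z)=\alpha\in(0,1)$. Then there is $t\ge t_1$ such that $u(t,z)=\alpha$ and $u(t,x)\le u^y(t_1,x)$ for all $x\le z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the path-switching argument of Karlin and McGregor \cite{KMcG}. The difference $w=u^y-U$ solves $w_t=\frac12w_{xx}+Vw$ for a bounded function $V(t,x)$. Hence $w(t,\cdot)=A_+-A_-$, where
\[
A_\pm(x)=E_x\Big[\exp\Big\{\int_0^tV(t-s,B_s)\dd s\Big\}\,w(0,B_t)^\pm\Big].
\]
Here $w(0,\cdot)^+$ vanishes on $(y,\infty)$, and $w(0,\cdot)^-$ vanishes on $(-\infty,y]$.

Let $x<x'$. The product $A_+(x')A_-(x)$ is an expectation over two independent paths. Only pairs that end in the opposite order contribute, and such paths must meet. Exchanging them after their first meeting preserves both their law and the exponential weight. Therefore $A_+(x')A_-(x)\le A_+(x)A_-(x')$.

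Each of $A_\pm$ is either identically zero or everywhere positive, and they agree at $z$. So either both vanish, or $A_+/A_-$ is non-increasing and equal to $1$ at $z$. This proves (a).

For (b), note that $u(t_1,z)\le\alpha$ and that $u(t,z)\to1$ as $t\to\infty$. Choose $t\ge t_1$ with $u(t,z)=\alpha$, and apply (a) to $U=u(t-t_1+\cdot,\cdot)$ at time $t_1$.
\end{proof}

\section{Eigenvalue estimates}

\begin{lemma}\label{lem:eig}
\begin{enumerate}
\item There is $c_2\in(0,1]$ with the following property. Let $s\ge b-\delta_1$. If an $L$-box contains a low cell and $\xi\le s$ on the box, then all Neumann eigenvalues of $\mathcal L$ on it are at most $s-c_2L^{-2}$.
\item For $d,\ell\in\N$, we have $\Lambda(0,d)\le\max_{-1\le i<d/\ell}\Lambda(i\ell,(i+2)\ell)+2\ell^{-2}$.
\item In the setting of Theorem~\ref{thm:exact}, there is $L_0\in\N$ with the following property. If $y<z$ are integers and $(y,z)$ contains no run of length $L+1$, then $\Lambda(y,z)\le\nu_{L+L_0}$.
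\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $f\in H^1$ on the box, we have $\int(s-\xi)f^2\ge\delta_1\min f^2$ and $\max f^2\le2\min f^2+2L\int f'^2$. Therefore
\[
\int f^2\le L\max f^2\le CL^2\int\big(\tfrac12f'^2+(s-\xi)f^2\big).
\]

(b) Let $\chi_i(x)=\sin(\pi(x-i\ell)/(2\ell))$ on $(i\ell,(i+2)\ell)$, and $\chi_i=0$ elsewhere. Then $\sum\chi_i^2=1$ and $\sum\chi_i'^2=\pi^2/(4\ell^2)$ almost everywhere. For $f\in H_0^1(0,d)$ this gives
\[
\int\big(\xi f^2-\tfrac12f'^2\big)=\sum_i\int\big(\xi(\chi_if)^2-\tfrac12((\chi_if)')^2\big)+\frac{\pi^2}{8\ell^2}\int f^2 .
\]

(c) Extend $f\in H^1_0(y,z)$ by zero, and redefine $\xi=b-\delta_0$ outside $(y,z)$. Let $(j,j')$ be a maximal run, so that $j'-j\le L$. On the half cell adjacent to $j$, the trace inequality gives
\[
\int\big(\tfrac12f'^2+\tfrac12\delta_0f^2\big)\ge f(j)^2/L_0
\]
if $L_0$ is large, and likewise at $j'$. The right-hand side is the Dirichlet energy of the linear function that goes from $f(j)$ to $0$ over a distance $L_0/2$. Hence the Poincar\'e inequality on an interval of length $j'-j+L_0$ applies. Summing over all maximal runs, we obtain
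\[
\int\big(\tfrac12f'^2+(b-\xi)f^2\big)\ge\frac{\pi^2}{2(L+L_0)^2}\int_{\{\xi=b\}}f^2+\frac{\delta_0}2\int_{\{\xi<b\}}f^2 .
\]
This proves the claim once $L_0^2\ge\pi^2/\delta_0$.
\end{proof}

\begin{thebibliography}{NRRZ12}

\bibitem[AW78]{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.}, 30:33--76, 1978.

\bibitem[\v{C}Da26]{CDa} J.~\v{C}ern\'y and F.~Dalessi. Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations. arXiv:2601.09214, 2026.

\bibitem[\v{C}D20]{CD} J.~\v{C}ern\'y and A.~Drewitz. Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model. \emph{Ann. Probab.}, 48:94--146, 2020.

\bibitem[\v{C}DO25]{CDO} J.~\v{C}ern\'y, A.~Drewitz, and P.~Oswald. On the tightness of the maximum of branching Brownian motion in random environment. \emph{Ann. Probab.}, 53, 2025. arXiv:2212.12390.

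\bibitem[\v{C}DS23]{CDS} J.~\v{C}ern\'y, A.~Drewitz, and L.~Schmitz. (Un-)bounded transition fronts for the parabolic Anderson model and the randomized F-KPP equation. \emph{Ann. Appl. Probab.}, 33:2342--2373, 2023.

\bibitem[DHH26]{DHH} A.~Drewitz, P.~Hanigk, and L.~Hartung. Sublinear power-law growth of level set diameters in heterogeneous F-KPP equations. arXiv:2611.03332, 2026.

\bibitem[DS22]{DS} A.~Drewitz and L.~Schmitz. Invariance principles and log-distance of F-KPP fronts in a random medium. \emph{Arch. Ration. Mech. Anal.}, 246:877--955, 2022.

\bibitem[ER77]{ER} P.~Erd\H{o}s and P.~R\'ev\'esz. On the length of the longest head-run. In \emph{Topics in Information Theory}, pages 219--228. North-Holland, 1977.

\bibitem[Fre85]{Fre} M.~Freidlin. \emph{Functional Integration and Partial Differential Equations}. Princeton University Press, 1985.

\bibitem[GF79]{GF} J.~G\"artner and M.~Freidlin. The propagation of concentration waves in periodic and random media. \emph{Dokl. Akad. Nauk SSSR}, 249:521--525, 1979.

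\bibitem[HN22]{HN} F.~Hamel and G.~Nadin. Diameters of the level sets for reaction-diffusion equations in nonperiodic slowly varying media. \emph{Proc. Amer. Math. Soc.}, 150:3549--3564, 2022.

\bibitem[KMG59]{KMcG} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9:1141--1164, 1959.

\bibitem[KM83]{KM} W.~Kirsch and F.~Martinelli. Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians. \emph{Comm. Math. Phys.}, 89:27--40, 1983.

\bibitem[KPP37]{KPP} A.~Kolmogorov, I.~Petrovskii, and N.~Piskunov. Study of a diffusion equation that is related to the growth of a quality of matter and its application to a biological problem. \emph{Moscow Univ. Math. Bull.}, 1:1--26, 1937.

\bibitem[Kri24]{Kri} X.~Kriechbaum. Tightness for branching random walk in a space-inhomogeneous random environment. arXiv:2408.01555, 2024.

\bibitem[LXZZ26]{LXZZ} X.~Liang, L.~Xu, Q.~Zhou, and T.~Zhou. An upper bound for the mean speed of transition fronts and unbounded front widths for Fisher--KPP equations in almost periodic media. arXiv:2609.30760, 2026.

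\bibitem[MM19]{MM} B.~Mallein and P.~Mi\l o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.}, 129:3239--3260, 2019.

\bibitem[Nad15]{Nad} G.~Nadin. Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:841--873, 2015.

\bibitem[Nol11]{Nol} J.~Nolen. A central limit theorem for pulled fronts in a random medium. \emph{Netw. Heterog. Media}, 6:167--194, 2011.

\bibitem[NRRZ12]{NRRZ} J.~Nolen, J.-M. Roquejoffre, L.~Ryzhik, and A.~Zlato\v{s}. Existence and non-existence of Fisher-KPP transition fronts. \emph{Arch. Ration. Mech. Anal.}, 203:217--246, 2012.

\bibitem[PT87]{PT} J.~P\"oschel and E.~Trubowitz. \emph{Inverse Spectral Theory}. Academic Press, 1987.

\bibitem[Szn98]{Szn} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.

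\bibitem[Zla12]{Zla} A.~Zlato\v{s}. Transition fronts in inhomogeneous Fisher-KPP reaction-diffusion equations. \emph{J. Math. Pures Appl.}, 98:89--102, 2012.

\end{thebibliography}

\end{document}
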